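\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\En}{\mathcal{E}_n}

\title{Optimal Error Exponents for Nonparametric Screening\\ under Conditional Strictly Convex Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han (2019) proved that goodness of fit nonparametric screening (Goffins) has the sure screening property for a wide class of convex losses. With $d_n$ spline functions and signal strength $\delta_n^2\asymp d_nn^{-2\kappa}$, the exponent in that error bound is $n^{1-2\kappa}d_n^{-1}$, $n^{1-2\kappa}d_n^{-2}$ or $n^{1/2-\kappa}d_n^{-3/2}$, according as the derivative of the loss is bounded, subgaussian or subexponential. We show that the same procedure has exponent $d_nn^{1-2\kappa}$ in all three cases, and that no screening method has an exponent of larger order. More generally, for marginal functions of smoothness $d$, the optimal exponent is of order $\min\{n\delta_n^2,\,n^2\delta_n^{4+1/d}\}$. This is also the order of the largest $\log p$ that can be handled. We attain it with a new marginal statistic, which requires only a bounded conditional second moment of the derivative of the loss. Matching lower bounds are proved for exponential families, exponential loss and quantile loss. We also sharpen the bound on the selection size and justify the permutation threshold.
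\end{abstract}

\section{Introduction}

When the number $p$ of covariates is exponentially large in a power of the sample size $n$, a common first step is to discard the covariates that have little marginal association with the response. Fan \& Lv (2008) introduced this approach for linear models. They required the retained set $\widehat M$ to contain the set $M_\star$ of important covariates with probability tending to one. This sure screening property has since been established for generalized linear models (Fan \& Song 2010), additive models (Fan, Feng \& Song 2011), quantile regression (He, Wang \& Hong 2013), local empirical likelihood (Chang, Tang \& Wu 2016) and decision stumps (Klusowski \& Tian 2020), among others. A typical guarantee reads
\begin{equation}\label{form}
P(M_\star\subset\widehat M)\ge 1-b\,s_n\exp(-cE_n),\qquad s_n=|M_\star|.
\end{equation}
We call $E_n$ the error exponent. Together with the corresponding exponent for false selections, it determines how large $\log p$ may be.

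Han (2019) treated many models at once through conditional strictly convex losses, and proposed to compare screening methods by $E_n$ and $b$. The Goffins method of that paper ranks a covariate by the decrease in empirical loss obtained from a marginal spline fit. The exponents proved for it deteriorate with the number $d_n$ of spline functions and with the tails of the response. Optimality for growing $d_n$ was left open, as was the validity of the permutation threshold for general losses.

Our first goal is to find the true exponent of Goffins. Let $\delta_n^2$ be the smallest marginal signal strength. Under the weakest of Han's three tail conditions, we prove (\ref{form}) with $b=5$ and $E_n=n\delta_n^2$. Even for a bounded derivative of the loss, this multiplies the known exponent by $d_n^2$.

Our second goal is to find the best exponent over all methods. For marginal functions of smoothness $d$, it is of order
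\begin{equation}\label{En}
\En=\min\{n\delta_n^2,\ n^2\delta_n^{4+1/d}\}.
\end{equation}
The first term is the smaller one under Han's conditions, so Goffins is optimal there. To cover weaker signals and heavy tails, we construct a variant that attains (\ref{En}) under a second moment condition alone. It screens successfully as soon as $\delta_n^2$ exceeds a constant multiple of
\begin{equation}\label{rate}
\frac{\log p}{n}+\Big(\frac{\sqrt{\log p}}{n}\Big)^{4d/(4d+1)}.
\end{equation}

The expression (\ref{rate}) is known from Gaussian models, and the closest result for regression data is that of Wahl (2014). What is new here is that the Gaussian rate, and the whole error exponent, can be attained for general convex losses, with unknown design and with heteroscedastic, heavy-tailed responses.

Section 2 describes the losses and the Goffins method. Section 3 gives its exponential bounds, sure screening property and selection size. Section 4 presents the improved variant. Section 5 treats optimality and the permutation threshold. All proofs are in the Appendix.

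\section{Nonparametric Screening under Convex Loss}

\subsection{Loss Functions}

We observe independent copies $(\bX_i,Y_i)$, $1\le i\le n$, of $(\bX,Y)$, where $\bX=(X_1,\dots,X_p)\in[0,1]^p$ and $n\ge3$. The loss $l(\omega,Y)$ is almost surely finite, convex and bounded below as a function of $\omega\in\R$. Its left derivative in $\omega$ is denoted by $l'(\omega,Y)$. The target $\theta(\bX)$ minimizes the conditional expected loss given $\bX$. We keep the three main examples of Han (2019).

\medskip\noindent
\textbf{Type 1: Exponential families.} Given $\bX$, the response has density $\exp\{y\theta(\bX)-b(\theta(\bX))\}$ with respect to a fixed measure, where $b$ is finite on $\R$ and $b''>0$. The loss is $l(\omega,y)=b(\omega)-\omega y$. Gaussian, logistic and Poisson regression are of this type.

\smallskip\noindent
\textbf{Type 2: Exponential loss.} Here $Y\in\{-1,1\}$ and $l(\omega,y)=e^{-y\omega}$.

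\smallskip\noindent
\textbf{Type 3: Quantile loss.} Here $l(\omega,y)=(y-\omega)\{\alpha-\mathbf 1(y<\omega)\}$ with $0<\alpha<1$.

\medskip
In an additive model $\theta(\bX)=\mu+\sum_jm_j(X_j)$, the set $M_\star$ indexes the nonzero components. Our proofs do not use additivity, and $M_\star$ may be any set that satisfies Condition D below.

\subsection{Goodness of Fit Statistics}

Let $f_j(x)$ minimize the conditional expected loss given $X_j=x$, and let $\beta_0$ minimize the expected loss over constants. Expected losses are always understood through differences, so Type 3 needs no moment of $Y$. When $j$ is clear, we write $\|f\|^2=Ef(X_j)^2$. Set
\[
\Delta_j=\|f_j-\beta_0\|^2,\qquad G_j=E\{l(\beta_0,Y)-l(f_j(X_j),Y)\}.
\]

Divide $[0,1]$ into $k_n$ equal cells. Let $S_n$ be the space of splines of fixed degree $q\ge1$ on these cells. Its dimension is $d_n=k_n+q$, and its normalized B-spline basis is $\Psi_1,\dots,\Psi_{d_n}$. Let $\bbeta_j$ and $\widehat\bbeta_j$ be the coefficient vectors of the minimizers over $S_n$ of the expected and empirical marginal losses. With $\Pn$ denoting the sample average, Goffins is defined by
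\[
G_{n,j}=\inf_{\beta\in\R}\Pn l(\beta,Y)-\inf_{f\in S_n}\Pn l(f(X_j),Y),\qquad
\widehat M_{\nu_n}=\{j:G_{n,j}\ge\nu_n\}.
\]

\section{Sure Screening Properties}

\subsection{Preliminaries}

Fix $M>0$, put $J=[-M-1,M+1]$, and define
\[
\psi_j(\omega,x)=E[l'(\omega,Y)\mid X_j=x],\qquad
U=\sup_{\omega\in J}|l'(\omega,Y)|,\qquad
\Gamma=l(\beta_0,Y)-\inf_{\omega\in\R} l(\omega,Y).
\]
We use the following conditions, with constants that do not depend on $j$ or $n$.
\begin{itemize}
\item[(A)] Each $f_j$ belongs to the class $\mathfrak F$ of functions with $|f^{(r_0)}(s)-f^{(r_0)}(t)|\le L|s-t|^{d-r_0}$ on $[0,1]$. Here $d>1/2$ and $r_0=\lceil d\rceil-1\le q$.
\item[(B)] Each $X_j$ has a density with values in $[K_1,K_2]$, where $K_1>0$.
\item[(C)] We have $\|f_j\|_\infty\le M$, and there are $b_2\ge b_1>0$ such that, for all $x$ and all $\omega>\omega'$ in $J$,
\[
b_1(\omega-\omega')\le\psi_j(\omega,x)-\psi_j(\omega',x)\le b_2(\omega-\omega').
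\]
\item[(D)] $\min_{j\in M_\star}\Delta_j\ge\delta_n^2$, where $0<\delta_n\le2M$.
\end{itemize}
Condition C gives $\psi_j(f_j(x),x)=0$, $El'(\beta_0,Y)=0$ and $|\beta_0|\le M$. In particular $\Delta_j\le4M^2$, so the upper bound on $\delta_n$ is no restriction. It also gives $b_1\Delta_j/2\le G_j\le b_2\Delta_j/2$. Each result will say which of the following tail conditions it needs.
\begin{itemize}
\item[(T1)] $E[U^2\mid X_j]\le\sigma^2$.
\item[(T2)] $E[\exp(U/\sigma)\mid X_j]\le2$.
\item[(T3)] $E[\exp(\Gamma/\sigma)\mid X_j]\le2$.
\end{itemize}
Condition T2 implies T1 with a larger $\sigma$.

Conditions A and B are Han's. Condition C is conditional strict convexity with a bounded target, and T2 is Han's weakest tail condition, H3. Han states curvature and tails qualitatively. We make the uniform constants explicit, and we read Han's conditions in this uniform sense in all comparisons. Since $\Delta_j\ge\mathrm{Var}\,f_j(X_j)$, Han's signal condition implies D with $\delta_n^2=c_1d_nn^{-2\kappa}$.

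\begin{proposition}\label{types}
Suppose $|\theta(\bX)|\le M$. For Type 3, suppose also that the density of $Y$ given $\bX$ lies between two positive constants on $J$. Then C and T2 hold for Types 1--3. Condition T3 holds for Types 1 and 2. It holds for Type 3 if $E[e^{\lambda|Y|}\mid\bX]$ is bounded for some fixed $\lambda>0$.
\end{proposition}

From now on, $c$ and $C$ are positive constants that depend only on $q$ and the constants in the conditions. Their values may change at each occurrence. In a hypothesis, $c$ is sufficiently small and $C$ is sufficiently large.

The signal $\Delta_j$ can be measured by the derivative of the loss at a constant fit. For $\omega\in J$, let
\[
\mu_{jk}(\omega)=d_nE[l'(\omega,Y)\Psi_k(X_j)],\qquad Q_j(\omega)=\frac1{d_n}\sum_{k=1}^{d_n}\mu_{jk}(\omega)^2.
\]
Let $\bPsi$ be the vector of all $pd_n$ variables $\Psi_k(X_j)$, and put $\Lambda_n=d_n\lambda_{\max}\{\mathrm{Cov}(\bPsi)\}$. For independent covariates, $\Lambda_n\le C$.

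\begin{lemma}\label{score}
Assume A--C and T1. Then, for $\omega\in J$,
\begin{equation}\label{Q}
c\|f_j-\omega\|^2-Cd_n^{-2d}\le Q_j(\omega)\le C\|f_j-\omega\|^2.
\end{equation}
Moreover, for $u\ge Cd_n^{-2d}$,
\begin{equation}\label{count}
\#\{j:\Delta_j>u\}\le C\Lambda_n/u.
\end{equation}
\end{lemma}

\subsection{Exponential Bounds for Marginal Regression}

We begin with the spline coefficients.

\begin{theorem}\label{coef}
Assume A--C and T2, and let $d_n\ge C$. If $Cd_n/n\le u\le c/d_n$, then with probability at least $1-\exp(-cnu)$ an empirical minimizer exists, and every such minimizer satisfies $|\widehat\bbeta_j-\bbeta_j|_2^2<d_nu$.
\end{theorem}

Suppose $d_n\to\infty$, $d_n=O(n^{2\kappa})$ and $d_n=o(n^{1-2\kappa})$. Taking $u$ to be a small multiple of $n^{-2\kappa}$ gives, for any fixed $c_3>0$, some $c_4>0$ and all large $n$,
\[
P\big(|\widehat\bbeta_j-\bbeta_j|_2^2\ge c_3d_nn^{-2\kappa}\big)\le\exp(-c_4n^{1-2\kappa}).
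\]
This improves each of the three bounds in Theorem 3.2.1 of Han (2019).

For screening, more is gained by not estimating the coefficients at all. A lower bound on $G_{n,j}$ needs only one good spline. An upper bound reduces to problems of fixed dimension, one for each cell. Write
\[
\varrho_n=\begin{cases}0&\text{if T3 is assumed},\\ Cd_n\exp(-cn/d_n)&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{gof}
Assume A--C and T2.

(i) If $\Delta_j\ge Cd_n^{-2d}$, then $P(G_{n,j}<G_j/2)\le5\exp(-cn\Delta_j)$.

(ii) If T3 holds, or if $\Delta_j\le c$, then for every $t>0$,
\[
P\{nG_{n,j}>C(n\Delta_j+d_n+t)\}\le e^{-t}+\varrho_n.
\]
\end{theorem}

Neither part restricts the growth of $d_n$ or requires the spline minimizer to exist.

\subsection{Sure Screening}

\begin{theorem}\label{sure}
Assume A--D and T2, and let $\delta_n^2\ge Cd_n^{-2d}$. For every $\nu_n\le\frac12\min_{j\in M_\star}G_j$, and in particular for every $\nu_n\le b_1\delta_n^2/4$,
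\[
P(M_\star\subset\widehat M_{\nu_n})\ge1-5s_n\exp(-cn\delta_n^2).
\]
\end{theorem}

In the setting of Han (2019), $\delta_n^2=c_1d_nn^{-2\kappa}$ with $0<\kappa<1/2$. Condition E of that paper gives $d_n\to\infty$ and $d_n^{-1}=O(\delta_n^2)$. Since $d>1/2$, it follows that
\begin{equation}\label{regime}
d_n^{-2d}+d_n/n=o(\delta_n^2).
\end{equation}
Theorem \ref{sure} therefore applies for large $n$, with exponent $d_nn^{1-2\kappa}$.

\subsection{Controlling Selection Size}

\begin{theorem}\label{size}
Assume A--C and T2, and let $C(d_n^{-2d}+d_n/n)\le\nu_n\le b_2M^2$. Each $j$ with $\Delta_j\le c\nu_n$ is selected with probability at most $\exp(-cn\nu_n)+\varrho_n$. Furthermore,
\[
P\big(|\widehat M_{\nu_n}|\le C\Lambda_n/\nu_n\big)\ge1-p\{\exp(-cn\nu_n)+\varrho_n\}.
\]
\end{theorem}

With $\nu_n\asymp d_nn^{-2\kappa}$, Types 1 and 2 thus allow $\log p=o(d_nn^{1-2\kappa})$. Without T3, Han's condition $d_n=O(n^{2\kappa})$ still allows $\log p=o(n^{1-2\kappa})$.

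The size bound is then $O(n^{2\kappa}\lambda_{\max}\{\mathrm{Cov}(\bPsi)\})$. Han's bound has the larger matrix $E\bPsi\bPsi^T$ in place of the covariance, and assumes a separable form for the derivative of the loss. The centering matters. B-splines sum to one, so the all-ones vector shows that $\lambda_{\max}(E\bPsi\bPsi^T)\ge p/d_n$, even for independent covariates.

The term $\varrho_n$ cannot be removed in general. Take the median loss, a uniform $X_j$, an independent Cauchy response, and $2\le k_n\le n$. With probability at least $e^{-2n/k_n}$, the first cell contains exactly one observation. Adding a multiple of the spline $(1-k_nx)_+^q$ to the sample median then fits that observation without affecting the others. Its residual exceeds $2n$ with probability at least $c/n$. Hence $P(G_{n,j}\ge1)\ge cn^{-1}e^{-2n/k_n}$, although $\Delta_j=0$. The variant in Section 4 does not have this defect.

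\subsection{Connection and Comparison with Related Literature}

Table 1 expresses the sure screening exponents for spline methods in terms of the common signal strength $\delta_n^2$. The first two rows are converted from Section 3.5 of Han (2019).

\begin{table}[ht]
\centering
\caption{Orders of the exponent $E_n$ in (\ref{form}).}
\smallskip
\begin{tabular}{lll}
\hline\hline
Result & Setting & Exponent\\
\hline
Fan, Feng \& Song (2011) & squared error loss & $n\delta_n^4/d_n^5$\\
He, Wang \& Hong (2013) & quantile loss & $\min\{n\delta_n^8,\ n\delta_n^4/d_n^3\}$\\
Han (2019) & bounded $l'$ & $n\delta_n^2/d_n^2$\\
Han (2019) & subgaussian $l'$ & $n\delta_n^2/d_n^3$\\
Han (2019) & subexponential $l'$ & $(n\delta_n^2)^{1/2}/d_n^2$\\
\hline
Theorem \ref{sure} & subexponential $l'$ & $n\delta_n^2$\\
Theorem \ref{robust} & square integrable $l'$ & $\En$, equal to $n\delta_n^2$ under (\ref{regime})\\
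\hline\hline
\end{tabular}
\end{table}

For example, let $d_n\asymp n^{1/5}$ and $\kappa=1/8$. Han's exponents for logistic, Gaussian and Poisson regression are $n^{0.55}$, $n^{0.35}$ and $n^{0.075}$. Theorems \ref{sure} and \ref{size} give $n^{0.95}$ for all three.

In Gaussian white noise, rates of the form (\ref{rate}) come from the testing theory of Ingster (1993). See Comminges \& Dalalyan (2012) and Butucea \& Stepanova (2015) for selection, Kotekal \& Gao (2023) for detection, and Ermakov (2022) for small error probabilities.

For additive regression with independent Gaussian errors of known variance, Wahl (2014) analyzes a search over subsets of covariates. His bound contains an exponent of the form (\ref{En}), together with terms due to the random design. In our notation, his sufficient condition for recovering $M_\star$ is
\[
n\ge C\max\big\{s_n^{1/(4d)}\delta_n^{-2-1/(2d)}\sqrt{\log p},\ \ \delta_n^{-2}\log p,\ \ s_n^{1+1/(2d)}\delta_n^{-1/d}\log^4p\big\}.
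\]
He notes that the optimal white noise condition has neither the factor $s_n^{1/(4d)}$ nor the third term. Theorem \ref{robust} removes both for independent covariates, H\"older components and bounded $E[Y^2\mid X_j]$, and it does not need Gaussian errors. Wahl's theorem remains more general in other respects: it covers Sobolev components, and dependent covariates whose marginal signal vanishes.

When $\Delta_j=0$, Theorem \ref{gof}(ii) is a finite sample bound of Wilks type. For logistic regression in dimension $d_n\ge3$, Chardon, Pathak \& Zhivotovskiy (2026) show that the worst fixed design has scale $d_n\log(en/d_n)+t$, whereas Gaussian designs have scale $d_n+t$ when $n\ge C(d_n+t)$. Our bound has the latter scale for spline designs and general losses, with a bounded target.

\section{Improved Variant for Weak Signals and Heavy Tails}

\subsection{Construction}

Theorem \ref{size} needs a threshold of order at least $d_n/n$, which reflects the gain from fitting pure noise. It also needs an exponential moment. To avoid both requirements, we estimate the quantity $Q_j$ of Lemma \ref{score} directly.

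Let $\phi(x)=\max\{-1,\min(x,1)\}$ and $v=1+\sigma^2K_2(q+1)^2$. For an accuracy parameter $a>0$, set
\[
m=n/8,\qquad N=m/d_n,\qquad \tau=1/(aN),\qquad \mathcal H=\frac{\tau}{16v}\,\mathbb Z .
\]
\begin{itemize}
\item[Step 1.] Let $\widetilde\beta$ be a point at which the nondecreasing function
\[
\omega\mapsto\sum_{i\le\lceil n/2\rceil}\phi\{a\,l'(\omega,Y_i)\}
\]
changes sign. Set $\widetilde\beta=0$ if there is no such point.
\item[Step 2.] Draw independent Poisson variables $n_1,n_2$ with mean $m$. From the remaining observations, take consecutive blocks $\mathcal I_1,\mathcal I_2$ of these sizes. If $n_1+n_2>n/2$, set all statistics to zero and stop.
\item[Step 3.] Put $\zeta_{ijk}=l'(\widetilde\beta,Y_i)\Psi_k(X_{ij})$ and compute
\begin{align*}
V_{jk}&=\tau^2\,\phi\Big(a\sum_{i\in\mathcal I_1}\zeta_{ijk}\Big)\,\phi\Big(a\sum_{i\in\mathcal I_2}\zeta_{ijk}\Big),\\
Z_{jk}&=\max_{h\in\mathcal H}\Big\{\sum_{i\in\mathcal I_1}\phi(h\zeta_{ijk})-3vNh^2\Big\}.
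\end{align*}
\item[Step 4.] Rank the covariates by
\[
H_{n,j}=\frac1{d_n}\sum_{k=1}^{d_n}V_{jk}+\frac1m\sum_{k=1}^{d_n}Z_{jk}.
\]
\end{itemize}
The maximum in Step 3 is a finite one-dimensional search, because only values with $3vNh^2\le n_1$ can compete with $h=0$.

The two sums have different tasks. The product $V_{jk}$ estimates $\mu_{jk}^2$ when $|\mu_{jk}|\le\tau/2$, and the use of two samples removes the bias of order $d_n/n$. Clipping protects it from outliers but hides large coefficients. These are recovered by $Z_{jk}$. The grid $\mathcal H$ is coarse enough that noise contributes only $O(a^2)$ to the second sum.

The exponential inequality behind the use of $\phi$ is an idea of Catoni (2012). Sample splitting for quadratic functionals goes back to Bickel \& Ritov (1988). Poisson sampling is standard in distribution testing, as in Chan, Diakonikolas, Valiant \& Valiant (2014).

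\subsection{Sure Screening and Selection Size}

\begin{theorem}\label{conc}
Assume A--C and T1. There are constants $c_0,C_0>0$ such that, for $0<a\le c$ and each $j$,
\[
c_0\Delta_j-C_0(a^2+d_n^{-2d})\le H_{n,j}\le C_0(\Delta_j+a^2)
\]
with probability at least $1-7\exp\{-c\min(na^2,\ n^2a^4/d_n)\}$.
\end{theorem}

\begin{theorem}\label{robust}
Assume A--D and T1. Take $a=\eta\delta_n$ for a sufficiently small constant $\eta>0$, and take $k_n=\lceil a^{-1/d}\rceil$. Then $\widetilde M=\{j:H_{n,j}\ge c_0\delta_n^2/2\}$ satisfies
\begin{align*}
P(M_\star\subset\widetilde M)&\ge1-7s_n\exp(-c\En),\\
P\big(|\widetilde M|\le C\Lambda_n/\delta_n^2\big)&\ge1-7p\exp(-c\En).
\end{align*}
Each $j$ with $\Delta_j\le c\delta_n^2$ is selected with probability at most $7\exp(-c\En)$.
\end{theorem}

If $\delta_n^2$ is a large multiple of (\ref{rate}), both displayed probabilities are at least $1-7/p$. This choice of the tuning parameters does not involve the actual signal strength. If also $\Delta_j=0$ outside $M_\star$, then $\widetilde M=M_\star$ with probability at least $1-7/p$. This applies to additive mean regression with independent covariates.

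\section{Further Discussions}

\subsection{Optimality}

For each of Types 1--3, we fix a family $\{P_\theta\}$ of laws of $Y$ under which $\theta$ minimizes the expected loss. For Type 1, it is the given exponential family. For Type 2, $P_\theta(y)\propto e^{\theta y}$ on $\{-1,1\}$. For Type 3, $P_\theta=N(\theta-z_\alpha,1)$, where $z_\alpha$ is the standard normal $\alpha$-quantile.

Let $\mathcal P(\delta_n)$ consist of the models in which $\bX$ is uniform on $[0,1]^p$ and $Y\mid\bX\sim P_{g(X_j)}$, for some $j$ and some $g\in\mathfrak F$ with
\[
\|g\|_\infty\le1,\qquad \int_0^1g=0,\qquad \int_0^1g^2=\delta_n^2 .
\]
These are additive models with $M_\star=\{j\}$. By Proposition \ref{types}, they satisfy A--D and T1--T3 with fixed constants.

Some limit on the selection size is needed, since retaining every covariate never misses one. We only require that a rule select at most $\ell$ covariates on average in the null model $g=0$. Taking the infimum over all such rules, randomized or not, define
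\[
\epsilon_n^*(\ell)=\inf_{\widehat M}\ \sup_{P\in\mathcal P(\delta_n)}P(M_\star\not\subset\widehat M).
\]

\begin{theorem}\label{lower}
Consider any of Types 1--3, and let $0<\delta_n\le c$ and $0<\ell\le p/2$. The following hold with constants that may depend on the family $\{P_\theta\}$.

(i) If $\En\ge C\log(p/\ell)$, then $\exp(-C\En)\le\epsilon_n^*(\ell)\le\exp(-c\En)$.

(ii) In all cases, $\epsilon_n^*(\ell)\ge1-C(\ell/p)^{1/2}\exp(C\En)$.
\end{theorem}

Part (i) identifies the optimal exponent. Under (\ref{regime}) we have $n\delta_n^{2+1/d}\to\infty$, so $\En=n\delta_n^2$ for large $n$, and the exponent in Theorem \ref{sure} cannot be improved in order.

Part (ii) identifies the largest dimensionality. Suppose $p\to\infty$, $\ell\le\sqrt p$ and $\log p\ge C\En$. Then every rule misses the important covariate with worst case probability tending to one. Thus (\ref{rate}) is necessary even when as many as $\sqrt p$ covariates may be retained.

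\subsection{Adaptive Threshold}

Fan, Feng \& Song (2011) and Han (2019) choose the threshold by permuting the data. Let $\pi_1,\dots,\pi_B$ be permutations of $\{1,\dots,n\}$ that are independent of the sample. Let $G^{\pi}_{n,j}$ be the Goffins statistic of the pairs $(\bX_{\pi(i)},Y_i)$, and put
\[
\widehat\nu_n=\max_{b\le B}\max_{j\le p}G^{\pi_b}_{n,j},\qquad \widehat M_{\rm perm}=\{j:G_{n,j}>\widehat\nu_n\}.
\]
The next result treats this maximum for a general loss, which is the case left open in Section 7.2 of Han (2019).

\begin{theorem}\label{perm}
Assume A--D and T2, and let $\delta_n^2\ge C(d_n^{-2d}+d_n/n)$. Suppose either that the $\pi_b$ have no fixed points, or that they are uniformly distributed and T3 holds. Then
\[
P(M_\star\subset\widehat M_{\rm perm})\ge1-CBp\{\exp(-cn\delta_n^2)+\varrho_n\}.
\]
\end{theorem}

False selections are controlled by the usual exchangeability argument when the unimportant covariates are jointly independent of $Y$ and the $\pi_b$ are independent and uniform. With $\pi_0$ the identity, the variables $\max_{j\notin M_\star}G_{n,j}^{\pi_b}$, $0\le b\le B$, are then exchangeable. A false selection makes the first of them the strict maximum, so it has probability at most $1/(B+1)$.

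\subsection{Limitations}

The exponents are optimal up to constant factors, which we have not tried to optimize. The lower bound uses one important covariate and does not address the factor $s_n$. The variant of Section 4 needs the smoothness $d$ and bounds on the constants in the conditions. We have not studied its numerical performance, and we make no claim about iterative screening.

\appendix
\section{Technical Proofs}

\subsection{Standard facts}

We use three properties of B-splines (de Boor 1978), combined with Conditions A and B.
\begin{itemize}
\item[(S1)] $\Psi_k\ge0$, $\sum_k\Psi_k=1$, and $\Psi_k\Psi_{k'}=0$ for $|k-k'|>q$. Each $\Psi_k$ is supported on at most $q+1$ cells, so $E\Psi_k(X_j)\le K_2(q+1)^2/d_n$.
\item[(S2)] For $g=\sum_k\beta_k\Psi_k$, we have $c|\bbeta|_2^2\le d_n\|g\|^2\le C|\bbeta|_2^2$. Hence $\|g\|_\infty\le Cd_n^{1/2}\|g\|$.
\item[(S3)] There is $\bar f_j\in S_n$ with $\|\bar f_j-f_j\|_\infty\le e_n:=Cd_n^{-d}$.
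\end{itemize}
Let $R_j(f)=E\{l(f(X_j),Y)-l(f_j(X_j),Y)\}$. Integrating Condition C gives
\begin{equation}\label{risk}
\tfrac12b_1\|f-f_j\|^2\le R_j(f)\le\tfrac12b_2\|f-f_j\|^2\qquad\text{if }\|f\|_\infty\le M+1.
\end{equation}

Suppose T2 holds and $|Z|\le Uw(X_j)$ with $0\le w\le\bar w$. Then $E|Z|^k\le2\,k!\,\sigma^k\bar w^{k-2}Ew^2$ for $k\ge2$. Summing the exponential series gives
\begin{equation}\label{mgf}
\log Ee^{\lambda(Z-EZ)}\le4\sigma^2\lambda^2Ew^2,\qquad|\lambda|\le1/(2\sigma\bar w).
\end{equation}
The mean $\bar Z$ of $n'$ independent copies therefore satisfies Bernstein's inequality,
\begin{equation}\label{bern}
P(\bar Z-EZ\ge u)\le\exp\{-cn'\min(u^2/Ew^2,\ u/\bar w)\}.
\end{equation}
Both bounds also hold under the law conditioned on $X_j$ lying in a given cell. Throughout, $\xi=l'(\beta_0,Y)$.

\subsection{Proof of Proposition \ref{types}}

For the three types, the derivative of $E[l'(\omega,Y)\mid\bX]$ in $\omega$ is, respectively, $b''(\omega)$, a convex combination of $e^{\omega}$ and $e^{-\omega}$, and the conditional density of $Y$. Each lies between positive constants on $J$. Since $|\theta|\le M$, we also have $E[l'(-M,Y)\mid\bX]\le0\le E[l'(M,Y)\mid\bX]$. Taking expectations given $X_j$ proves C.

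By Jensen's inequality, any uniformly bounded exponential moment can be reduced to $2$ by enlarging $\sigma$. For Types 2 and 3, $U$ is bounded. For Type 1, $U\le|Y|+C$ and $E[e^{\pm Y}\mid\bX]=e^{b(\theta\pm1)-b(\theta)}\le C$. This proves T2.

For Type 2, $\Gamma\le e^M$. For Type 3, $\Gamma\le|Y|+M$. For Type 1, $\Gamma\le\Gamma'+2MU$, where
\[
\Gamma'=\sup_{\lambda}\{\lambda Y-b(\theta+\lambda)+b(\theta)\}
\]
is the Cram\'er transform of the conditional law, evaluated at $Y$. Chernoff's bound on each side of the conditional mean gives $P(\Gamma'>t\mid\bX)\le2e^{-t}$. The claims about T3 follow. \qed

\subsection{Proof of Lemma \ref{score}}

Write $\psi=\psi_j(\omega,X_j)$ and $f=\omega-f_j$. By C, $|\psi|\le b_2|f|$ and $\psi f\ge b_1f^2$. The Cauchy--Schwarz inequality and (S1) give $\mu_{jk}(\omega)^2\le Cd_nE[\psi^2\Psi_k]$. Summing over $k$ proves the upper bound in (\ref{Q}).

The lower bound is trivial if $\|f\|<2b_2e_n/b_1$. Otherwise, let $g=\omega-\bar f_j=\sum_k\beta_k\Psi_k$. Then $\|g\|\le2\|f\|$, and by (S2),
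\[
\tfrac12b_1\|f\|^2\le b_1\|f\|^2-b_2\|f\|e_n\le E[\psi g]=\frac1{d_n}\sum_k\beta_k\mu_{jk}(\omega)\le C\|g\|\,Q_j(\omega)^{1/2}.
\]
This proves (\ref{Q}).

Let $z=E[\xi\bPsi]$. Since $E\xi=0$,
\[
|z|_2^2=\mathrm{Cov}(\xi,z^T\bPsi)\le\sigma|z|_2\,\lambda_{\max}\{\mathrm{Cov}(\bPsi)\}^{1/2}.
\]
Hence $\sum_jQ_j(\beta_0)=d_n|z|_2^2\le\sigma^2\Lambda_n$. By (\ref{Q}), each $j$ with $\Delta_j>u\ge Cd_n^{-2d}$ contributes at least $cu$ to this sum. This proves (\ref{count}). \qed

\subsection{Proof of Theorem \ref{coef}}

We use the standard method of localization by convexity, followed by symmetrization and contraction.

Let $A=2+(b_2/b_1)^{1/2}$. Every $f\in S_n$ with $\|f-\bar f_j\|\le Ae_n$ satisfies $\|f-f_j\|_\infty\le Cd_n^{1/2-d}\le1/2$. On the boundary of this ball, (\ref{risk}) gives $R_j(f)>R_j(\bar f_j)$. By convexity, the population minimizer $f_{nj}$ lies inside the ball. Thus $\|f_{nj}\|_\infty\le M+1/2$.

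Let $r^2=cu$ and $\mathcal B=\{g\in S_n:\|g\|\le r\}$. By (S2), each $g\in\mathcal B$ has $\|g\|_\infty\le1/2$ and squared coefficient norm less than $d_nu$. Put
\[
\ell_g=l(f_{nj}(X_j)+g(X_j),Y)-l(f_{nj}(X_j),Y),\qquad \Omega=n\sup_{g\in\mathcal B}|\Pn\ell_g-E\ell_g|.
\]
The first order condition at $f_{nj}$ and Condition C give $E\ell_g\ge b_1\|g\|^2/2$ on $\mathcal B$. If $\Omega<b_1nr^2/2$, then $\Pn\ell_g>0$ on the boundary of $\mathcal B$. In that case empirical minimizers exist and all lie in $f_{nj}+\mathcal B$.

Let $\varepsilon_i$ be independent random signs. The contraction inequality (Ledoux \& Talagrand 1991, Theorem 4.12) states that
\[
E\Phi\Big(\tfrac12\sup_{t\in T}\Big|\sum_i\varepsilon_i\varphi_i(t_i)\Big|\Big)\le E\Phi\Big(\sup_{t\in T}\Big|\sum_i\varepsilon_it_i\Big|\Big)
\]
for bounded $T\subset\R^n$, convex increasing $\Phi\ge0$, and 1-Lipschitz $\varphi_i$ vanishing at zero. Apply it after symmetrization, with $t_i=U_ig(X_{ij})$.

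The ball $\mathcal B$ has an $r/2$-net with at most $5^{d_n}$ points. The supremum of a linear functional on $\mathcal B$ is at most twice its maximum on this net. By (\ref{mgf}), for $0<\lambda\le1/(8\sigma)$,
\[
Ee^{\lambda\Omega}\le E\exp\Big(4\lambda\sup_{g\in\mathcal B}\sum_i\varepsilon_iU_ig(X_{ij})\Big)\le5^{d_n}\exp(256\sigma^2\lambda^2nr^2).
\]
A small constant $\lambda$ gives $P(\Omega\ge b_1nr^2/2)\le5^{d_n}e^{-cnr^2}$. The condition $nu\ge Cd_n$ absorbs the factor $5^{d_n}$. \qed

\subsection{Proof of Theorem \ref{gof}}

\emph{Part (i).} Since $Cd_n^{-2d}\le\Delta_j\le4M^2$ with $C$ large, we have $e_n\le1$ and $b_2e_n^2\le b_1\Delta_j/8$. Let $Z=l(\beta_0,Y)-l(\bar f_j(X_j),Y)$. By (\ref{risk}),
\[
EZ=G_j-R_j(\bar f_j)\ge G_j-b_1\Delta_j/16.
\]
Apply (\ref{bern}) with $w=|\bar f_j-\beta_0|$, for which $Ew^2\le4\Delta_j$ and $w\le2M+1$. Outside an event of probability $e^{-cn\Delta_j}$, we get $\Pn Z\ge G_j-b_1\Delta_j/8$.

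Next let $r^2=\Delta_j\min\{b_1/8,1/(4M^2)\}\le1$. Condition C gives $El'(\beta_0+r,Y)\ge b_1r$ and $El'(\beta_0-r,Y)\le-b_1r$. By (\ref{bern}), outside an event of probability $4e^{-cnr^2}$,
\[
\Pn l'(\beta_0-r,Y)<0<\Pn l'(\beta_0+r,Y),\qquad|\Pn\xi|\le r.
\]
The best empirical constant then lies within $r$ of $\beta_0$. By convexity, $\inf_\beta\Pn l(\beta,Y)\ge\Pn l(\beta_0,Y)-r^2$. Therefore
\[
G_{n,j}\ge\Pn Z-r^2\ge G_j-b_1\Delta_j/4\ge G_j/2.
\]

\medskip\noindent
\emph{Part (ii).} We prove the bound, for every sample size, for the larger quantity
\begin{equation}\label{W}
W=\sup_{f\in S_n}\sum_{i=1}^n\{l(\beta_0,Y_i)-l(f(X_{ij}),Y_i)\}\ \ge\ nG_{n,j}.
\end{equation}
For a cell $I$, let
\[
W_I=\sup_g\sum_{i:X_{ij}\in I}\{l(\beta_0,Y_i)-l(\beta_0+g(X_{ij}),Y_i)\},
\]
where $g$ ranges over polynomials of degree at most $q$. Then $W\le\sum_IW_I$.

Condition on the cell to which each observation belongs. The $W_I$ are now independent, and the $N_I$ observations in $I$ are an independent sample from $P(\cdot\mid X_j\in I)$. Put $\mu_I^2=E[\psi_j(\beta_0,X_j)^2\mid X_j\in I]$, with $\mu_I\ge0$. By C,
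\begin{equation}\label{muI}
\mu_I\le b_2\|f_j-\beta_0\|_\infty\le2Mb_2,\qquad\sum_IP(X_j\in I)\mu_I^2\le b_2^2\Delta_j.
\end{equation}

\emph{Step 1: one cell.} We show that there are constants $\gamma,A>0$ such that, conditionally,
\begin{equation}\label{cell}
P(W_I>\gamma N_Ir^2)\le Ce^{-cN_Ir^2}\qquad\text{whenever }0<r\le1\text{ and }r\ge A\mu_I.
\end{equation}
This is trivial for an empty cell. In this step, sums and sup norms are taken over $I$. Define
\[
D(u,y)=l(\beta_0+u,y)-l(\beta_0,y)-u\,l'(\beta_0,y).
\]
This function is nonnegative and convex in $u$, and it vanishes at $u=0$. For $|u|\le1$, we have $D(u,Y)\le2U|u|$ and $E[D(u,Y)\mid X_j]\ge b_1u^2/2$.

Split $I$ into $4q^2$ equal intervals $I'$. Markov's inequality for polynomials states that $\|g'\|_\infty\le2q^2\|g\|_\infty/|I|$. So if $\|g\|_\infty=r$, there is an interval $I'$ on which $g\ge r/2$ throughout or $g\le-r/2$ throughout. It follows that
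\[
\sum_iD(g(X_{ij}),Y_i)\ge\min_{I',\,\pm}\sum_i\mathbf 1(X_{ij}\in I')D(\pm r/2,Y_i).
\]
Each summand on the right is at most $U_ir$ and has mean at least $2\gamma r^2$, where $\gamma=b_1K_1/(64q^2K_2)$. By (\ref{bern}), the minimum is at least $\gamma N_Ir^2$ outside an event of probability $8q^2e^{-cN_Ir^2}$. Convexity along rays then gives
\begin{equation}\label{grow}
\sum_iD(g(X_{ij}),Y_i)\ge\gamma N_Ir\|g\|_\infty\qquad\text{for all }\|g\|_\infty\ge r.
\end{equation}

Let $x_i\in[0,1]$ be the position of $X_{ij}$ after rescaling $I$ to $[0,1]$. By equivalence of norms on polynomials,
\[
\Big|\sum_i\xi_ig(X_{ij})\Big|\le C\|g\|_\infty\max_{0\le k\le q}\Big|\sum_i\xi_ix_i^k\Big|.
\]
Each sum on the right has mean at most $N_I\mu_I\le N_Ir/A$ in absolute value. For large $A$, (\ref{bern}) shows that, outside an event of probability $2(q+1)e^{-cN_Ir^2}$,
\begin{equation}\label{lin}
\Big|\sum_i\xi_ig(X_{ij})\Big|\le\gamma N_Ir\|g\|_\infty\qquad\text{for all }g.
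\end{equation}
The objective defining $W_I$ equals $-\sum_i\xi_ig(X_{ij})-\sum_iD(g(X_{ij}),Y_i)$. Under (\ref{grow}) and (\ref{lin}), it is at most $0$ when $\|g\|_\infty\ge r$, and at most $\gamma N_Ir^2$ otherwise. This proves (\ref{cell}).

\smallskip
\emph{Step 2: exponential moments.} Set $W_I'=W_I$ if T3 is assumed, and $W_I'=\min(W_I,\gamma N_I)$ otherwise. Let $\gamma'=\max(\gamma,2\sigma)$. We claim that, conditionally,
\begin{equation}\label{tail}
P(W_I'>w)\le Ce^{-cw}\qquad\text{for all }w>\gamma'A^2N_I\mu_I^2.
\end{equation}
If $w<\gamma'N_I$, apply (\ref{cell}) with $r^2=w/(\gamma'N_I)$. If $w\ge\gamma'N_I$, the truncated variable cannot exceed $w$. Under T3 we use $W_I\le\sum_{i:X_{ij}\in I}\Gamma_i$ instead, which gives
\[
P(W_I>w)\le2^{N_I}e^{-w/\sigma}\le e^{-w/(2\sigma)}.
\]
This proves (\ref{tail}).

Integrating (\ref{tail}) shows that, for a small constant $\lambda>0$, the conditional mean of $e^{\lambda W_I'}$ is at most $C\exp(CN_I\mu_I^2)$. Multiply over the cells and average over the multinomial counts. By (\ref{muI}),
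\[
E\exp\Big(\lambda\sum_IW_I'\Big)\le C^{k_n}\Big\{\sum_IP(X_j\in I)e^{C\mu_I^2}\Big\}^n\le\exp\{C(d_n+n\Delta_j)\}.
\]
Hence $P\{\sum_IW_I'>C(n\Delta_j+d_n+t)\}\le e^{-t}$. This completes the proof under T3.

\smallskip
\emph{Step 3: removing the truncation.} On an interval of length $h\le1$, the function $f_j-\beta_0$ is within $Ch^d$ of a Taylor polynomial. Equivalence of norms on polynomials therefore gives
\[
\|f_j-\beta_0\|_\infty\le C(h^d+h^{-1/2}\Delta_j^{1/2}).
\]
Choose $h$ to be a small constant. For $\Delta_j\le c$, (\ref{muI}) now gives $A\mu_I\le1$ for every $I$. By (\ref{cell}) with $r=1$, and since $N_I$ is binomial with mean at least $K_1n/k_n$,
\[
P(W_I'\ne W_I\text{ for some }I)\le C\sum_IEe^{-cN_I}\le Cd_ne^{-cn/d_n}.
\]
This is the term $\varrho_n$. \qed

\subsection{Proofs of Theorems \ref{sure} and \ref{size}}

Theorem \ref{sure} follows from Theorem \ref{gof}(i), a union bound over $M_\star$, and $G_j\ge b_1\Delta_j/2$.

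For Theorem \ref{size}, apply Theorem \ref{gof}(ii) with $t=cn\nu_n$ to each $j$ with $\Delta_j\le c\nu_n$. For small $c$, the hypothesis on $\nu_n$ gives $C(n\Delta_j+d_n+t)<n\nu_n$. This proves the first claim. By (\ref{count}), there are at most $C\Lambda_n/\nu_n$ other indices. A union bound proves the second claim. \qed

\subsection{Proof of Theorem \ref{conc}}

We repeatedly use the elementary inequality
\begin{equation}\label{catoni}
e^{\phi(x)}\le1+x+x^2,\qquad x\in\R,
\end{equation}
and the fact that $\phi$ is odd.

\smallskip
\emph{Step 1: the constant fit.} Let $r=(1+\sigma^2)a/b_1$, which is at most $1$ for $a\le c$. By (\ref{catoni}), C and T1,
\[
E\exp[-\phi\{a\,l'(\beta_0+r,Y)\}]\le1-ab_1r+a^2\sigma^2\le e^{-a^2}.
\]
So the function defining $\widetilde\beta$ is positive at $\beta_0+r$ with probability at least $1-e^{-na^2/2}$. In the same way it is negative at $\beta_0-r$. Thus $|\widetilde\beta-\beta_0|\le r$ outside an event of probability $2e^{-na^2/2}$.

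Condition on a first half of the sample for which this holds. Drop the index $j$, and write $\mu_k=\mu_{jk}(\widetilde\beta)$ and $Q=Q_j(\widetilde\beta)$. By (\ref{Q}),
\begin{equation}\label{QD}
c\Delta_j-C(a^2+d_n^{-2d})\le Q\le C(\Delta_j+a^2).
\end{equation}
By T1 and (S1), $E\zeta_{ik}=\mu_k/d_n$ and $E\zeta_{ik}^2\le v/d_n$. Call $k$ \emph{small} if $|\mu_k|\le\tau/2$, and \emph{large} otherwise. Split $Q=Q_{\rm s}+Q_{\rm l}$ accordingly.

\smallskip
\emph{Step 2: Poisson sampling.} Extend the second half of the sample to an infinite independent sequence, and define the statistics without the stopping rule. This changes them only if $n_1+n_2>n/2$. That event has probability at most $(e/4)^{n/4}\le e^{-n/12}$.

The two blocks are now independent Poisson processes. Suppose that, for each $k$, a variable $F_k$ depends only on their points with $\Psi_k(X_{ij})>0$. By (S1), the $F_k$ are independent within each residue class of $k$ modulo $q+1$. H\"older's inequality across the classes gives
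\[
E\exp\Big\{\frac1{q+1}\sum_k(F_k-\log Ee^{F_k})\Big\}\le1.
\]
Consequently, for $x>0$,
\begin{equation}\label{holder}
P\Big(\sum_kF_k>\sum_k\log Ee^{F_k}+x\Big)\le e^{-x/(q+1)}.
\end{equation}

\emph{Step 3: the variables $Z_k$.} The exponential formula for Poisson sums and (\ref{catoni}) give, for each real $h$,
\begin{equation}\label{pois}
E\exp\Big\{\sum_{i\in\mathcal I_1}\phi(h\zeta_{ik})\Big\}=\exp\big[mE\{e^{\phi(h\zeta_{ik})}-1\}\big]\le\exp\{N(h\mu_k+vh^2)\}.
\end{equation}
Let $h_0=\tau/(16v)$ be the mesh of $\mathcal H$. Bound the maximum over $h$ by a sum, and use $h\mu_k-vh^2\le\mu_k^2$ and $e^{-x}\le1/x$. This gives
\[
Ee^{Z_k}\le e^{N\mu_k^2}\sum_{h\in\mathcal H}e^{-Nvh^2}\le e^{N\mu_k^2}\Big(1+\frac{4}{Nvh_0^2}\Big)\le\exp\{N(\mu_k^2+Ca^2)\},
\]
because $1/(N\tau^2)=Na^2$.

If $k$ is large, then $|\mu_k|/(8v)>h_0$. So some $h\in\mathcal H$ has the sign of $\mu_k$ and satisfies $|\mu_k|/(16v)\le|h|\le|\mu_k|/(8v)$. Applying (\ref{pois}) at $-h$ gives
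\[
Ee^{-Z_k}\le\exp\{N(-h\mu_k+4vh^2)\}\le\exp\{-N\mu_k^2/(32v)\}.
\]
If $k$ is small, we only use $Z_k\ge0$. Apply (\ref{holder}) with $F_k=\pm Z_k$ and $x=ma^2$. Outside an event of probability $2e^{-cna^2}$,
\begin{equation}\label{Zb}
\frac{Q_{\rm l}}{32v}-a^2\le\frac1m\sum_kZ_k\le Q+Ca^2.
\end{equation}

\emph{Step 4: the variables $V_k$.} The compound Poisson variable $A_k=N^{-1}\sum_{i\in\mathcal I_1}\zeta_{ik}$ has mean $\mu_k$ and variance at most $v/N$. The variable $V_k$ is the product of two independent copies of $\tau\phi(A_k/\tau)$. Let $u_k=E[\tau\phi(A_k/\tau)]$, so that $EV_k=u_k^2$.

For small $k$,
\[
|\tau\phi(A_k/\tau)-A_k|\le(|A_k-\mu_k|-\tau/2)_+\le\frac{(A_k-\mu_k)^2}{2\tau}.
\]
Hence $|u_k-\mu_k|\le v/(2N\tau)=va/2$. For large $k$, $|u_k|\le\tau<2|\mu_k|$. In both cases,
\begin{equation}\label{uk}
\tfrac12\mu_k^2\,\mathbf 1(k\text{ small})-\tfrac14v^2a^2\le u_k^2\le4\mu_k^2+v^2a^2.
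\end{equation}

Clipping is 1-Lipschitz and so does not increase the variance. Since $1/N=a\tau$,
\[
|V_k|\le\tau^2,\qquad EV_k^2\le(u_k^2+v/N)^2\le2\tau^2(u_k^2+v^2a^2).
\]
Let $\lambda=1/(4\tau^2)$. By (\ref{catoni}),
\[
\log Ee^{\pm\lambda V_k}\le\lambda\{\pm u_k^2+\tfrac12(u_k^2+v^2a^2)\}.
\]
Insert (\ref{uk}), and apply (\ref{holder}) with $F_k=\pm\lambda V_k$ and $x=\lambda d_na^2=m^2a^4/(4d_n)$. Outside an event of probability $2\exp(-cn^2a^4/d_n)$,
\begin{equation}\label{Vb}
\tfrac14Q_{\rm s}-Ca^2\le\frac1{d_n}\sum_kV_k\le6Q+Ca^2.
\end{equation}

Adding (\ref{Zb}) and (\ref{Vb}) gives $Q/(32v)-Ca^2\le H_{n,j}\le7Q+Ca^2$. Now use (\ref{QD}). The four steps contribute $2+1+2+2=7$ exceptional terms, each at most $\exp\{-c\min(na^2,n^2a^4/d_n)\}$. \qed

\subsection{Proof of Theorem \ref{robust}}

The choice of $k_n$ gives $d_n^{-2d}\le a^2=\eta^2\delta_n^2$. Let $\eta_0=c_0/(5C_0)$. Fix $\eta$ so small that $\eta^2\le\eta_0$, that Theorem \ref{conc} applies, and that (\ref{count}) applies with $u=\eta_0\delta_n^2$. Then $d_n\le C\delta_n^{-1/d}$, so the exceptional probability in Theorem \ref{conc} is at most $7e^{-c\En}$.

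Outside the exceptional event for $j$, we have
\[
H_{n,j}\ge\tfrac35c_0\delta_n^2\quad\text{if }\Delta_j\ge\delta_n^2,\qquad
H_{n,j}\le\tfrac25c_0\delta_n^2\quad\text{if }\Delta_j\le\eta_0\delta_n^2.
\]
Union bounds and (\ref{count}) complete the proof. \qed

\subsection{Proof of Theorem \ref{lower}}

We use Ingster's (1993) prior with random signs. Part (ii) needs a chi-square bound. Part (i) needs a Kullback--Leibler bound in the opposite direction. Write $\delta=\delta_n$.

Each of the three families can be written as
\[
dP_\theta/dP_0=\exp\{\theta T(y)-\chi(\theta)\},
\]
where $T$ is centered under $P_0$, $\chi$ is smooth on $\R$, and $\chi(0)=\chi'(0)=0$. Let $\mathsf P_0$ and $\mathsf E_0$ refer to the whole sample in the null model, together with any randomization of the rule. Given an admissible rule, fix $j$ with $\mathsf P_0(j\in\widehat M)\le\ell/p$.

Take a smooth $\varphi$ with compact support in $(0,1)$, $\int\varphi=0$ and $\int\varphi^2=1$. For $\varepsilon\in\{-1,1\}^K$, set
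\[
g_\varepsilon(x)=\delta\sum_{k=1}^K\varepsilon_k\varphi(Kx-k+1),\qquad K=\lfloor(c/\delta)^{1/d}\rfloor.
\]
The H\"older constant of $g_\varepsilon$ is at most $C\delta K^d\le L$. For small $\delta$, these functions therefore define models in $\mathcal P(\delta)$ with $M_\star=\{j\}$, and $K\asymp\delta^{-1/d}$. Let $L_\varepsilon$ be their likelihood ratios with respect to $\mathsf P_0$. Let $\bar L$ be the average over $\varepsilon$, and let $\bar{\mathsf P}$ be the corresponding mixture. Since $n\le K+n^2/K$ and $K\delta^4\le C$,
\begin{equation}\label{nd4}
n\delta^4\le C+n^2\delta^4/K.
\end{equation}

\emph{Step 1: the second moment.} Put $F(u,w)=\exp\{\chi(u+w)-\chi(u)-\chi(w)\}-1$. Direct calculation gives
\[
\mathsf E_0L_\varepsilon L_{\varepsilon'}=\Big(1+\frac1K\sum_kF_k\Big)^n\le\exp\Big(\frac nK\sum_kF_k\Big),\qquad
F_k=\int_0^1F(\varepsilon_k\delta\varphi,\ \varepsilon_k'\delta\varphi).
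\]
The function $F$ is smooth and vanishes on both axes, so $F(u,w)=uw\widetilde F(u,w)$ with $\widetilde F$ smooth. Hence $|F_k|\le C\delta^2$. The sum of $F(\pm u,\pm u)$ over the four sign choices is $u^2$ times a mixed second difference of $\widetilde F$, and so is $O(u^4)$.

For independent uniform $\varepsilon$ and $\varepsilon'$, the $F_k$ are thus independent with means at most $C\delta^4$. The bound on $|F_k|$ and Hoeffding's lemma give, with (\ref{nd4}),
\begin{equation}\label{chi}
\log\mathsf E_0\bar L^2\le C\min\{n\delta^2,\ n\delta^4+n^2\delta^4/K\}\le C(1+\En).
\end{equation}
By the Cauchy--Schwarz inequality, $\bar{\mathsf P}(j\in\widehat M)\le(\ell/p)^{1/2}(\mathsf E_0\bar L^2)^{1/2}$. With (\ref{chi}), this proves (ii).

\smallskip
\emph{Step 2: the reverse divergence.} We show that
\begin{equation}\label{KL}
\mathrm{KL}:=-\mathsf E_0\log\bar L\le C(1+\En).
\end{equation}
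Jensen's inequality gives $\mathrm{KL}\le n\max_\varepsilon\int\chi(g_\varepsilon)\le Cn\delta^2$. This suffices if $n\delta^2>K$, so assume $n\delta^2\le K$.

Let $\chi_{\rm e}$ and $\chi_{\rm o}$ be the even and odd parts of $\chi$. Put
\[
u_{ik}=\delta\varphi(KX_{ij}-k+1),\qquad z_k=\sum_{i=1}^n\{u_{ik}T(Y_i)-\chi_{\rm o}(u_{ik})\}.
\]
Averaging over each sign separately gives
\[
-\log\bar L=\sum_k\Big\{\sum_i\chi_{\rm e}(u_{ik})-\log\cosh z_k\Big\}.
\]
For $|u|\le1$, we have $\chi_{\rm e}(u)\le\chi''(0)u^2/2+Cu^4$ and $|\chi_{\rm o}(u)|\le C|u|^3$. For all real $z$, $\log\cosh z\ge z^2/2-z^4/12$. Conditioning on the covariates shows that $\mathsf E_0z_k^2\ge\chi''(0)\,\mathsf E_0\sum_iu_{ik}^2$. The quadratic terms therefore cancel, and
\[
\mathrm{KL}\le Cn\delta^4+\frac1{12}\sum_k\mathsf E_0z_k^4.
\]
The summands of $z_k$ are independent. Each has mean $O(\delta^3/K)$, second moment $O(\delta^2/K)$ and fourth moment $O(\delta^4/K)$. Centering and expanding the fourth power gives
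\[
\mathsf E_0z_k^4\le C\{n\delta^4/K+(n\delta^2/K)^2+(n\delta^3/K)^4\}.
\]
Since $n\delta^2\le K$, the last term is at most the middle one. Thus $\mathrm{KL}\le C(n\delta^4+n^2\delta^4/K)$, and (\ref{nd4}) gives (\ref{KL}).

\smallskip
\emph{Step 3: proof of (i).} The event $A=\{j\notin\widehat M\}$ has $\mathsf P_0(A)\ge1/2$. The data processing inequality gives
\[
\mathrm{KL}\ge\mathsf P_0(A)\log\{1/\bar{\mathsf P}(A)\}-\log2.
\]
Hence $\bar{\mathsf P}(A)\ge\frac14e^{-2\mathrm{KL}}$. Since $\En\ge C\log2$, the lower bound follows from (\ref{KL}).

For the upper bound, use the rule of Theorem \ref{robust}. In the null model it selects at most $7pe^{-c\En}\le\ell$ covariates on average, so it is admissible. On $\mathcal P(\delta)$, it misses $M_\star$ with probability at most $7e^{-c\En}\le e^{-c\En/2}$. \qed

\subsection{Proof of Theorem \ref{perm}}

Fix $j$ and condition on one permutation $\pi$. For a set $\mathcal C$ of indices, let $W(\mathcal C)$ be the quantity (\ref{W}) computed from the pairs $(X_{\pi(i)j},Y_i)$, $i\in\mathcal C$. For any partition of the indices, $nG_{n,j}^\pi\le\sum_{\mathcal C}W(\mathcal C)$.

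Let $\mathcal C_0$ be the set of fixed points of $\pi$. On the other indices, the graph with edges $\{i,\pi(i)\}$ has maximum degree at most two. Such a graph can be partitioned into three independent sets whose sizes differ by at most one (Hajnal \& Szemer\'edi 1970). Call them $\mathcal C_1,\mathcal C_2,\mathcal C_3$.

Within each of these sets, the indices $i$ and $\pi(i)$ are all distinct. The corresponding pairs are therefore an independent sample from the product of the laws of $X_j$ and $Y$. This product law satisfies A--C and the same tail conditions, with $f_j\equiv\beta_0$ and $\Delta_j=0$. Since $d_n\le cn\delta_n^2$, the bound proved for (\ref{W}) gives
\[
P\{W(\mathcal C_k)\ge b_1n\delta_n^2/16\}\le e^{-cn\delta_n^2}+\varrho_n,\qquad k=1,2,3.
\]
Under T3, the sizes of the sets play no role here. Without T3, there are no fixed points, so $|\mathcal C_k|\ge\lfloor n/3\rfloor\ge n/5$ and the remainder has the stated form.

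If $\pi$ is uniform and T3 holds, then $W(\mathcal C_0)\le\sum_{i\in\mathcal C_0}\Gamma_i$. Averaging also over $\pi$,
\[
Ee^{W(\mathcal C_0)/\sigma}\le E2^{|\mathcal C_0|}=\sum_{k=0}^n\frac1{k!}\le e.
\]
In either case,
\[
P(G_{n,j}^\pi\ge b_1\delta_n^2/4)\le C(e^{-cn\delta_n^2}+\varrho_n).
\]
Take a union bound over $j$ and the $B$ permutations, and apply Theorem \ref{sure} with $\nu_n=b_1\delta_n^2/4$. \qed

\end{document}
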